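\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SMALL}{\mathrm{SMALL}}
\newcommand{\Ftwo}{\mathbb{F}_2}

\title{The Hamilton cycle space of random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz and Krivelevich proved that if $n$ is odd and $p \geq (\log n + 2 \log \log n + \omega(1))/n$, then asymptotically almost surely every cycle of $\mathbb{G}(n,p)$ is a symmetric difference of Hamilton cycles. We give a short and elementary proof of this theorem. It rests on a single identity, obtained by comparing two Hamilton cycles that traverse a common segment in opposite directions. The only results we quote are Chernoff's bounds, the local lemma, and P\'osa's lemma.
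\end{abstract}

\section{Introduction}

Identify every set of edges of an $n$-vertex graph $G$ with its incidence vector in $\Ftwo^{E(G)}$. The cycles of $G$ span the \emph{cycle space} $\mathcal{C}(G)$, and the Hamilton cycles span a subspace $\mathcal{C}_n(G)$ of it. The question of when the two spaces coincide was studied for Cayley graphs in~\cite{ALW} and for dense graphs in~\cite{CNP, Heinig1}; for its analogue with short cycles in place of Hamilton cycles see~\cite{BK, DHJ}. If $n$ is even, then all members of $\mathcal{C}_n(G)$ have even size, so for a non-bipartite graph equality requires $n$ to be odd.

Consider now the random graph $G \sim \mathbb{G}(n,p)$. Building on work of P\'osa~\cite{Posa}, Koml\'os and Szemer\'edi~\cite{KSz} and Bollob\'as~\cite{Bollobas} showed that $G$ becomes Hamiltonian at the threshold for minimum degree two. Heinig~\cite{Heinig2} showed that, forests aside, $\mathcal{C}_n(G) = \mathcal{C}(G)$ can hold asymptotically almost surely (a.a.s.) only above the threshold for minimum degree three, and that for odd $n$ it does hold when $p \geq n^{-1/2 + \varepsilon}$. Christoph, Nenadov, and Petrova~\cite{CNP} lowered this bound to $C \log n/n$ for a large constant $C$, and Hefetz and Krivelevich~\cite{HK} closed the remaining gap.

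\begin{main} [\cite{HK}] \label{th::main}
If $n$ is odd and $p \geq (\log n + 2 \log \log n + \omega(1))/n$, then $G \sim \mathbb{G}(n,p)$ a.a.s.\ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{main}

Zhang, Sun, and Cheng~\cite{ZSC} have recently adapted the argument of~\cite{HK} to obtain the stronger hitting time version, which we do not treat here. Both proofs follow the parity switcher method of~\cite{CNP}. They choose an extremal subgraph $R$ orthogonal to $\mathcal{C}_n(G)$, show that $R$ has small diameter even after some vertices are deleted, and use a case analysis to find a short even cycle with an odd number of edges in $R$. The vertices of this cycle are then linked in pairs by the routing theorem of~\cite{DKN}, and the resulting gadget is completed to a Hamilton cycle using the theorem of~\cite{DMMPS} that expanders are Hamilton-connected.

We give a proof of Theorem~\ref{th::main} that needs none of these steps, and that handles all values of $p$ at once. The new idea is to fix a large set $A$ and a vertex $x \in A$, and to join $x$ to vertices $v \notin A$ by paths $Q_v$, each of which covers \emph{all} of $A$. As these paths have the same interior, they can replace one another in a Hamilton cycle. If $R$ is any subgraph orthogonal to $\mathcal{C}_n(G)$, then the parities of $|E(R) \cap E(Q_v)|$ exhibit $R$, away from $A$, as a cut or the complement of a cut. Three disjoint choices of $A$ take care of all edges.

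Section~\ref{sec::prelim} lists the three standard tools we need and contains the algebraic part of the argument. Theorem~\ref{th::main} is proved in Section~\ref{sec::random}.

\section{Preliminaries and tools} \label{sec::prelim}

Logarithms are natural, constants are chosen for convenience, and $n$ is assumed to be large. For a graph $G$ and a set $X \subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, $e_G(X)$ for its number of edges, and $G - X$ for $G[V(G) \setminus X]$. The set of vertices outside $X$ that have a neighbour in $X$ is $N_G(X)$. The minimum and maximum degrees are $\delta(G)$ and $\Delta(G)$. A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path.

We use Chernoff's bounds and the local lemma in the following forms.

\begin{theorem} [see~{\cite[Theorem 2.1]{JLR}}] \label{th::Chernoff}
Let $X$ be a binomial random variable with mean $\mu > 0$. Then $e^{-\mu} (e \mu/t)^t$ is an upper bound on $\mathbb{P}(X \geq t)$ if $t \geq \mu$, and on $\mathbb{P}(X \leq t)$ if $0 < t \leq \mu$. In particular, $\mathbb{P}(X \leq \mu/2) \leq e^{-\mu/8}$ and $\mathbb{P}(X \leq \mu/10) \leq e^{-0.6 \mu}$.
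\end{theorem}

\begin{theorem} [see~{\cite[Chapter 5]{AS}}] \label{th::LLL}
Consider finitely many events, each of which has probability at most $\rho$ and is mutually independent of all but at most $d \geq 1$ of the others. If $e \rho (d+1) \leq 1$, then with positive probability none of them occurs.
\end{theorem}

Our only tool for Hamiltonicity is P\'osa's lemma. A non-edge of a graph $F$ is a \emph{booster} if adding it to $F$ yields a Hamiltonian graph or increases the length of a longest path.

\begin{theorem} [\cite{Posa}; see~{\cite[Section 2.3]{Kriv}}] \label{th::Posa}
Let $k$ be a positive integer, and let $F$ be a connected non-Hamiltonian graph in which $|N_F(X)| \geq 2|X|$ for every set $X$ of at most $k$ vertices. Then $F$ has at least $(k+1)^2/2$ boosters.
\end{theorem}

\bigskip

As in~\cite{BK, CNP, DHJ}, we work with the dual of the problem. For a labelling $r : E(G) \to \Ftwo$ and a subgraph $F \subseteq G$, put $r(F) = \sum_{e \in E(F)} r(e)$.

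\begin{definition}
A labelling $r : E(G) \to \Ftwo$ is \emph{Hamilton-even} if $r(C) = 0$ for every Hamilton cycle $C$ of $G$. It is \emph{affine} on a subgraph $F \subseteq G$ if there are $g : V(F) \to \Ftwo$ and $c \in \Ftwo$ such that
\begin{equation} \label{eq::affine}
r(uv) = g(u) + g(v) + c \qquad \text{for every } uv \in E(F).
\end{equation}
\end{definition}

The first lemma says what has to be proved. Passing from a Hamilton-connected subgraph to the whole graph in this way is an idea taken from Heinig~\cite{Heinig1}.

\begin{lemma} \label{lem::dual}
Let $G$ be a graph of odd order $n \geq 3$, and let $H$ be a Hamilton-connected spanning subgraph of $G$. If every Hamilton-even labelling of $G$ is affine on $H$, then $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{lemma}

\begin{proof}
Let $r$ be Hamilton-even, and let $g$ and $c$ satisfy~\eqref{eq::affine} on $H$. Given $uv \in E(G)$, let $P$ be a Hamilton path of $H$ from $u$ to $v$. Together with $uv$ it forms a Hamilton cycle, so
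\begin{equation} \label{eq::extend}
r(uv) = r(P) = g(u) + g(v) + (n-1) c.
\end{equation}
As $n$ is odd, $r(uv) = g(u) + g(v)$ on all of $G$, and thus $r$ sums to zero on every cycle. Hence every linear functional that vanishes on $\mathcal{C}_n(G)$ vanishes on $\mathcal{C}(G)$.
\end{proof}

The second lemma is the identity on which the proof rests.

\begin{lemma} \label{lem::reversal}
Let $V(G) = A \cup B \cup D$ be a partition, let $x \in A$, and let $a, b \in B$ be distinct neighbours of a vertex $z \in D$. Suppose that $G$ contains
\begin{itemize}
\item for each $v \in \{a,b\}$, a path $Q_v$ from $x$ to $v$ with vertex set $A \cup \{v\}$;
\item a path $M$ from $a$ to $b$ with vertex set $B$;
\item a path $P$ from $z$ to $x$ with vertex set $D \cup \{x\}$.
\end{itemize}
Then $r(Q_a) + r(az) = r(Q_b) + r(bz)$ for every Hamilton-even labelling $r$ of $G$.
\end{lemma}

\begin{proof}
Both
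$$
x \xrightarrow{\;Q_a\;} a \xrightarrow{\;M\;} b \longrightarrow z \xrightarrow{\;P\;} x
\qquad \text{and} \qquad
x \xrightarrow{\;Q_b\;} b \xrightarrow{\;M\;} a \longrightarrow z \xrightarrow{\;P\;} x
$$
are Hamilton cycles, so $r$ sums to zero on each. Adding the two sums cancels $r(M)$ and $r(P)$.
\end{proof}

Reversing a segment is the move behind P\'osa's rotations. Moreover, when $A = \{x\}$, the $4$-cycle $xazb$ and the path $M$ have the shape of the smallest parity switcher of~\cite{CNP}. Sparse random graphs have few $4$-cycles. Taking $A$ large is what makes the identity available for almost every path $azb$.

\bigskip

We will apply Lemma~\ref{lem::dual} to a sparse random subgraph $H$ of $G$, in three steps.
\begin{enumerate}
\item [(S1)] Find disjoint sets $V_1, V_2, V_3$ such that essentially any vertex set containing one of them is spanned by a path of $G$ with prescribed ends.
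\item [(S2)] Use Lemma~\ref{lem::reversal} with $A = V_i$ to show that a Hamilton-even labelling $r$ is affine on $H - V_i$, for each $i \in \{1,2,3\}$.
\item [(S3)] Combine the three conclusions to show that $r$ is affine on $H$.
\end{enumerate}

\section{Random graphs} \label{sec::random}

We first carry out Step (S1), which uses only standard arguments. Lemmas~\ref{lem::properties}--\ref{lem::paths} have close counterparts in~\cite{HK}, but we prove them from scratch.

Let $p$ be as in Theorem~\ref{th::main}. Choose $f = f(n) \leq \log \log n$ tending to infinity such that $np \geq \log n + 2 \log \log n + 2f$, and set
$$
p_1 = \frac{\log n + 2 \log \log n + f}{n}, \qquad q = \frac{f}{2n^2}, \qquad k = \lfloor 10^{-5} n \rfloor.
$$
Let $H \sim \mathbb{G}(n,p_1)$ and $\Gamma_1, \ldots, \Gamma_{2n} \sim \mathbb{G}(n,q)$ be independent random graphs on $V = [n]$. Since $p_1 + 2nq \leq p$, we may generate $G \sim \mathbb{G}(n,p)$ so that it contains all of them. A vertex is \emph{small} if its degree in $H$ is at most $\log n/10$, and \emph{large} otherwise. The set of small vertices is denoted by $\SMALL$. Unless another graph is named, adjacency refers to $H$.

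\begin{lemma} \label{lem::properties}
A.a.s.\ $H$ has the following properties.
\begin{enumerate}
\item [\emph{(P1)}] $\delta(H) \geq 3$ and $\Delta(H) \leq 10 \log n$.
\item [\emph{(P2)}] No two small vertices are within distance $4$ of each other, and no small vertex lies on a cycle of length at most $4$.
\item [\emph{(P3)}] $e_H(Y) \leq |Y| \log n/1000$ whenever $|Y| \leq 8k$.
\item [\emph{(P4)}] Any two disjoint sets of $k$ vertices are joined by an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is a union bound. We use Theorem~\ref{th::Chernoff} and the inequalities $\log n \leq (n-5) p_1 \leq n p_1 \leq 2 \log n$.
\begin{enumerate}
\item [(P1)] A given vertex has degree at most $2$ with probability $O((np_1)^2 e^{-np_1}) = O(e^{-f}/n)$, and degree at least $10 \log n$ with probability at most $(2e/10)^{10 \log n}$. Both are $o(1/n)$.

\item [(P2)] Fix a set $T$ of at most five vertices. A vertex of $T$ has at most $\log n/10$ neighbours outside $T$ with probability at most $n^{-0.6}$. These events are independent of each other and of the edges inside $T$. So the expected number of paths and cycles violating (P2) is at most
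$$
\sum_{\ell = 1}^{4} n^{\ell + 1} p_1^{\ell} n^{-1.2} + \sum_{\ell = 3}^{4} n^{\ell} p_1^{\ell} n^{-0.6} = o(1).
$$

\item [(P3)] If $|Y| = t \leq 8k$, then $e_H(Y)$ has mean at most $t^2 \log n/n$, and $1000 e t/n \leq 1/2$. So (P3) fails with probability at most
$$
\sum_{t=1}^{8k} \left[ \frac{en}{t} \left( \frac{1000 e t}{n} \right)^{\log n/1000} \right]^t \leq \sum_{t \geq 1} \left[ 1000 e^2 \cdot 2^{1 - \log n/1000} \right]^t = o(1).
$$

\item [(P4)] This fails with probability at most $4^n e^{-p_1 k^2} = o(1)$. \qedhere
\end{enumerate}
\end{proof}

By (P2), the neighbourhoods of the small vertices are pairwise disjoint and consist of large vertices; we use this repeatedly. Fix an arbitrary vertex $v_0$ and let
$$
V_0 = \SMALL \cup N_H(\SMALL) \cup \{v_0\}.
$$
The next lemma divides the remaining vertices into the three sets required by (S1).

\begin{lemma} \label{lem::partition}
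If $H$ satisfies \emph{(P1)--(P4)}, then there is a partition $V \setminus V_0 = V_1 \cup V_2 \cup V_3$ such that the following hold for each $j \in \{1,2,3\}$.
\begin{enumerate}
\item [$(a)$] $|N_H(X) \cap V_j| \geq 7|X|$ for every set $X$ of at most $k$ large vertices.
\item [$(b)$] If $L$ is a set of large vertices and $|V_j \setminus L| \leq 2$, then $H[L]$ is connected and not bipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
A large vertex has at most one neighbour in $\SMALL \cup N_H(\SMALL)$, as two would create a path or a cycle forbidden by (P2). It therefore has at least $\log n/10 - 2$ neighbours outside $V_0$. Place each vertex of $V \setminus V_0$ in one of $V_1, V_2, V_3$ uniformly and independently. For a large vertex $v$, consider the event that $v$ has fewer than $\log n/62$ neighbours in one of these three sets. By Theorem~\ref{th::Chernoff} its probability is at most $3 n^{-1/248}$. It is determined by the choices made at the neighbours of $v$, so it is mutually independent of all but at most $\Delta(H)^2 \leq 100 \log^2 n$ of the other such events. By Theorem~\ref{th::LLL} there is a partition for which none of these events occurs.

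Suppose that $X$ violates $(a)$. Then $Y = X \cup (N_H(X) \cap V_j)$ has fewer than $8|X| \leq 8k$ vertices and spans at least $|X| \log n/124 > |Y| \log n/1000$ edges, contrary to (P3).

For $(b)$, let $X$ be the vertex set of a component of $H[L]$. Then $|N_H(X) \cap V_j| \leq 2$, so $|X| > k$ by $(a)$. By (P4) there is only one such component. Also by (P4), every independent set has fewer than $2k$ vertices. Since $\SMALL$ is independent, there are at least $k$ large vertices, and $(a)$ gives $|L| \geq 7k - 2 \geq 4k$. Hence $L$ is not a union of two independent sets.
\end{proof}

Whenever $H$ satisfies (P1)--(P4), we fix such a partition, depending on $H$ only. A triple $(U,x,y)$, where $x$ and $y$ are distinct vertices of $U \subseteq V$, is \emph{admissible} if
\begin{enumerate}
\item [(A1)] $|V_j \setminus U| \leq 2$ for some $j \in \{1,2,3\}$, and
\item [(A2)] every small vertex $s \in U$ has at least two neighbours in $U \setminus \{x,y\}$, except that one suffices if $s \in \{x,y\}$.
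\end{enumerate}
The following lemma, proved by the classical sprinkling argument, completes Step (S1).

\begin{lemma} \label{lem::paths}
A.a.s., for every admissible triple $(U,x,y)$, the graph $G$ contains a path from $x$ to $y$ with vertex set $U$.
\end{lemma}

\begin{proof}
Condition on a graph $H$ satisfying (P1)--(P4). If $x$ is small, let $x'$ be a neighbour of $x$ in $U \setminus \{x,y\}$. Then $x'$ is large and has no other small neighbour, so $(U \setminus \{x\}, x', y)$ is admissible, and a path for this triple extends by the edge $xx'$. The same applies to $y$. It thus suffices to consider triples in which $x$ and $y$ are large.

Fix such a triple and let $j$ be as in (A1). Let $F$ be obtained from $H[U]$ by adding a new vertex $w$, adjacent to $x$ and $y$ only. By Lemma~\ref{lem::partition}$(b)$, the graph $H[U \setminus \SMALL]$ is connected. Every other vertex of $F$ has a neighbour in it, so $F$ is connected.

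We claim that $|N_F(X)| \geq 2|X|$ for every $X \subseteq V(F)$ with $|X| \leq k$. Let $X_1 = X \cap (\SMALL \cup \{w\})$ and $X_2 = X \setminus X_1$. By (A2) and (P2), the set $N_F(X_1) \subseteq V_0 \cup \{x,y\}$ has at least $2|X_1|$ vertices, of which at most $|X_2|$ lie in $X$. At most four vertices of $V_j$ lie outside $U \setminus \{x,y\}$. Hence, by Lemma~\ref{lem::partition}$(a)$, the set $N_F(X_2)$ contains at least $3|X_2|$ vertices of $V_j \setminus \{x,y\}$, and these lie neither in $X$ nor in $N_F(X_1)$. Altogether,
$$
|N_F(X)| \geq 2|X_1| - |X_2| + 3|X_2| = 2|X|.
$$

Now let $F_0 = F$ and $F_t = F_{t-1} \cup \Gamma_t[U]$ for $1 \leq t \leq 2n$. These graphs inherit the connectivity and the expansion of $F$. Say that round $t$ \emph{fails} if $F_{t-1}$ is not Hamiltonian and $\Gamma_t[U]$ contains none of its boosters. By Theorem~\ref{th::Posa}, a non-Hamiltonian $F_{t-1}$ has at least $k^2/2 - n \geq k^2/3$ boosters not containing $w$. So, given any outcome of the earlier rounds, round $t$ fails with probability at most $\eta := e^{-q k^2/3} = o(1)$.

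If $F_{2n}$ is not Hamiltonian, then every round either fails or increases the length of a longest path, and so at least $n$ rounds fail. This has probability at most $\binom{2n}{n} \eta^n \leq (4 \eta)^n$. There are at most $n^2 2^n$ triples, so a.a.s.\ $F_{2n}$ is Hamiltonian for all of them. Deleting $w$ from a Hamilton cycle of $F_{2n}$ leaves the required path.
\end{proof}

In order to apply Lemma~\ref{lem::dual} we need the following known fact, which we deduce as in~\cite[Proposition 3.3]{ZSC}.

\begin{corollary} \label{cor::HamCon}
A.a.s.\ both $G$ and $H$ are Hamilton-connected.
\end{corollary}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem::properties} and~\ref{lem::paths}, and let $x \neq y$. If $x$ and $y$ have no common small neighbour, then $(V,x,y)$ is admissible because $\delta(H) \geq 3$. If $s$ is a common small neighbour, then $s$ has a third neighbour, and no other small vertex is adjacent to $x$, $s$ or $y$. So $(V \setminus \{x\}, s, y)$ is admissible, and we extend the corresponding path by the edge $xs$. This proves that $\mathbb{G}(n,p)$ is a.a.s.\ Hamilton-connected for every $p$ as in Theorem~\ref{th::main}. Since $p_1$ is itself such a probability, the claim about $H$ follows.
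\end{proof}

It remains to carry out steps (S2) and (S3).

\begin{proof} [Proof of Theorem~\ref{th::main}]
A.a.s.\ the conclusions of Lemmas~\ref{lem::properties}--\ref{lem::paths} and of Corollary~\ref{cor::HamCon} hold, and we assume that they do. Let $r$ be a Hamilton-even labelling of $G$. By Lemma~\ref{lem::dual}, it is enough to prove that $r$ is affine on $H$.

\medskip

\noindent \emph{Step \emph{(S2)}.} We show that $r$ is affine on $H - V_1$; by symmetry, the same then holds for $H - V_2$ and $H - V_3$. Fix $x \in V_1$. For every large vertex $v \notin V_1$, the triple $(V_1 \cup \{v\}, x, v)$ involves no small vertices and is admissible. Fix a path $Q_v$ of $G$ from $x$ to $v$ with vertex set $V_1 \cup \{v\}$, and define $g(v) = r(Q_v)$. We claim that
\begin{equation} \label{eq::local}
g(a) + r(az) = g(b) + r(bz)
\end{equation}
for every path $azb$ in $H - V_1$ whose ends $a$ and $b$ are large.

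Put $A = V_1$, $B = (V_2 \cup \{a,b\}) \setminus \{z\}$ and $D = V \setminus (A \cup B)$. The triple $(B,a,b)$ is admissible, since $V_2 \setminus B \subseteq \{z\}$ and $B$ has no small vertices. The triple $(D \cup \{x\}, z, x)$ satisfies (A1), since $V_3 \setminus D \subseteq \{a,b\}$. To check (A2), note that a small vertex $s$ has at least three neighbours, all in $V_0$, and that $V_0 \setminus \{a,z,b\} \subseteq D \setminus \{z\}$. If $s \neq z$, then $s$ is adjacent to at most one of $a,z,b$, as it lies on no cycle of length $3$ or $4$; so it has two neighbours in $D \setminus \{z\}$. If $s = z$, then it has a neighbour other than $a$ and $b$, which lies in $D \setminus \{z\}$. Thus Lemma~\ref{lem::paths} supplies the paths $M$ and $P$ of Lemma~\ref{lem::reversal}, and~\eqref{eq::local} follows.

By~\eqref{eq::local}, the quantity $r(uv) + g(u) + g(v)$ is the same for any two edges of $H - (V_1 \cup \SMALL)$ that share a vertex. This graph is connected by Lemma~\ref{lem::partition}$(b)$, so the quantity has the same value $c$ on all of its edges. For a small vertex $z$, define $g(z) = g(a) + r(az) + c$, where $a$ is any neighbour of $z$; by~\eqref{eq::local} the choice of $a$ does not matter. Now~\eqref{eq::affine} holds for every edge of $H - V_1$.

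\medskip

\noindent \emph{Step \emph{(S3)}.} For each $i \in \{1,2,3\}$, let $g_i$ and $c_i$ satisfy~\eqref{eq::affine} on $H - V_i$. Adding a constant to $g_i$, we may assume that $g_i(v_0) = 0$. For $i \neq j$, consider the graph $H - (V_i \cup V_j)$. It is connected and not bipartite, by Lemma~\ref{lem::partition}$(b)$ and because every small vertex has a large neighbour in $V_0$. Summing $r$ over one of its odd cycles gives $c_i = c_j$. It follows that $g_i + g_j$ takes equal values at the two ends of each of its edges. Hence $g_i + g_j$ is constant on this graph, and its value at $v_0$ is zero.

So $g_1, g_2, g_3$ are restrictions of a single function $g : V \to \Ftwo$, and $c_1 = c_2 = c_3$. Every edge of $H$ avoids one of $V_1, V_2, V_3$, and therefore $r$ is affine on $H$.
\end{proof}

We end by noting that the parity of $n$ was used only in Lemma~\ref{lem::dual}. If $n$ is even, then~\eqref{eq::extend} shows that every Hamilton-even labelling is affine on $G$, and so vanishes on all members of $\mathcal{C}(G)$ of even size. Thus, for even $n$ and the same range of $p$, a.a.s.\ $\mathcal{C}_n(G)$ consists of exactly these members.

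\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J. H. Spencer, \textbf{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{ALW}
B. Alspach, S. C. Locke, and D. Witte, The Hamilton spaces of Cayley graphs on abelian groups, \emph{Discrete Mathematics} 82 (1990), 113--126.

\bibitem{BK}
J. D. Baron and J. Kahn, On the cycle space of a random graph, \emph{Random Structures and Algorithms} 54 (2019), 39--68.

\bibitem{Bollobas}
B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics} (Cambridge, 1983), Academic Press, London, 1984, 35--57.

\bibitem{CNP}
M. Christoph, R. Nenadov, and K. Petrova, The Hamilton space of pseudorandom graphs, \emph{Journal of Combinatorial Theory, Series B} 176 (2026), 254--267.

\bibitem{DHJ}
B. DeMarco, A. Hamm, and J. Kahn, On the triangle space of a random graph, \emph{Journal of Combinatorics} 4 (2013), 229--249.

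\bibitem{DKN}
N. Dragani\'c, M. Krivelevich, and R. Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, \emph{Transactions of the American Mathematical Society} 375 (2022), 5195--5216.

\bibitem{DMMPS}
N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy, and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603, 2024.

\bibitem{HK}
D. Hefetz and M. Krivelevich, The Hamilton cycle space of random graphs, arXiv:2506.19731, 2025.

\bibitem{Heinig1}
P. Heinig, On prisms, M\"obius ladders and the cycle space of dense graphs, \emph{European Journal of Combinatorics} 36 (2014), 503--530.

\bibitem{Heinig2}
P. Heinig, When Hamilton circuits generate the cycle space of a random graph, arXiv:1303.0026, 2013.

\bibitem{JLR}
S. Janson, T. \L uczak, and A. Ruci\'nski, \textbf{Random Graphs}, Wiley, 2000.

\bibitem{KSz}
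J. Koml\'os and E. Szemer\'edi, Limit distribution for the existence of Hamiltonian cycles in a random graph, \emph{Discrete Mathematics} 43 (1983), 55--63.

\bibitem{Kriv}
M. Krivelevich, Long paths and Hamiltonicity in random graphs, in \emph{Random Graphs, Geometry and Asymptotic Structure}, Cambridge University Press, 2016. Section numbers refer to arXiv:1507.00205.

\bibitem{Posa}
L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Mathematics} 14 (1976), 359--364.

\bibitem{ZSC}
H. Zhang, W. Sun, and P. Cheng, The Hamilton cycle space in the Erd\H{o}s--R\'enyi random graph process, arXiv:2611.30619, 2026.

\end{thebibliography}
\end{document}
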